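# A one-induction proof of the presentation of the principal subspaces of $A_1^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the presentation of the principal subspaces of the two basic $\widehat{\mathfrak{sl}}_2$-modules. After the high variables of the Fock space are set to zero, a mode of the vertex operator acts as multiplication by the last remaining variable, so it can be cancelled. One induction then proves the theorem for both modules at once. The proof uses no monomial bases, intertwining operators, Weyl translations, dual spaces or symmetric polynomials. The same induction gives the presentation at every level.

## 1. Introduction

### The theorem

Let $x_\alpha$ be a positive root vector of $\mathfrak{sl}_2$, and put $x_m=x_\alpha\otimes t^{-m}\in\widehat{\mathfrak{sl}}_2$. These elements commute. Set
$$
A=\mathbb C[x_1,x_2,\dots],\qquad R_d=\sum_{l=1}^{d-1}x_lx_{d-l},
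$$
$$
I_0=(R_2,R_3,\dots),\qquad I_1=I_0+(x_1).
$$
Both ideals are homogeneous for the weight grading $\operatorname{wt}x_m=m$.

For $i=0,1$, let $L(\Lambda_i)$ be the level one standard module, with highest weight vector $v_{\Lambda_i}$. Its *principal subspace* is $W(\Lambda_i)=Av_{\Lambda_i}$. The following is the main theorem of Calinescu, Lepowsky and Milas [CLM1, Theorem 2.1].

**Theorem 1.** *For $i=0,1$, the kernel of the map $A\to W(\Lambda_i)$, $a\mapsto av_{\Lambda_i}$, is $I_i$.*

The whole proof is in Section 2. Section 3 derives the other formulations given in [CLM1]. Section 4, which is not needed for Theorem 1, treats all levels.

### Previous proofs

The statement is due to Feigin and Stoyanovsky [FS, Theorems 2.2.1 and 2.2.1′]. The direct proofs I know are of three kinds.

1. **Bases.** One straightens monomials modulo the $R_d$ into monomials whose indices differ by at least two. One then proves that these are linearly independent in the module. See Georgiev [G], Roitman [R] and Milas–Penn [MP], and Kenzhaev [Ke] for a fermionic proof of independence.

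2. **Translations and intertwining operators.** The proofs in [CLM1, CLM2] avoid bases. They reduce a minimal counterexample using an intertwining operator, the translation $e^{\alpha/2}$, and lemmas on how translation moves the ideals.

3. **The functional model** of [FS, §2.3]. This gives the shortest earlier argument I know. For each $n$, one identifies the graded dual of the degree $n$ part of $A/I_0$ with the symmetric polynomials in $z_1,\dots,z_n$ that vanish on the diagonals. One shows that these are divisible by $\prod_{a<b}(z_a-z_b)^2$. One then computes the product of $n$ vertex operators. Finally, since power sums generate the symmetric polynomials, its matrix coefficients exhaust the dual.

### What is new

The new ingredient is a filtration $V_m$ of the whole Fock space with the cancellation property
$$
x_mu\in V_m\iff u\in V_{m-2}.
$$
This is read off from the leading term of a *single* vertex operator. It replaces the straightening and independence arguments of (1), the auxiliary operators of (2), and all four steps of (3). The algebraic fact behind it is that a polynomial ring has no zero divisors. I have not found this argument in the literature.

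Two ingredients are borrowed. The ideals $J_m$ below appear in work of Feigin–Frenkel [FF] and Feigin–Loktev [FL], and the elementary inclusions (5) and (8) occur in [FL, proof of Lemma 1(ii)]. There they are used to study the abstract quotient algebras, together with a previously known basis theorem. The coordinates $q_r$, and the triangular form of vertex operators in them, are familiar from the theory of symmetric functions; see for example [J].

The only result quoted in the proof of Theorem 1 is the lattice construction of the modules, which is also the setting of [CLM1].

## 2. Proof of Theorem 1

### The lattice construction

We recall the Frenkel–Kac–Segal construction [FK, S]; see also [FLM]. Put
$$
F=\mathbb C[p_1,p_2,\dots],\qquad V=\bigoplus_{s\in\mathbb Z}Fe_s,\qquad
q(z)=\sum_{r}q_rz^r=\exp\sum_{n\ge1}\frac{p_nz^n}{n}.
$$
In the usual notation, $p_n=\alpha(-n)$ and $e_s=e^{s\alpha/2}$. Then $V=L(\Lambda_0)\oplus L(\Lambda_1)$, with $v_{\Lambda_i}=e_i$, and $X(z)=\sum_{m\in\mathbb Z}x_mz^{m-1}$ acts by
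$$
X(z)(Pe_s)=z^s\,q(z)\,P(p_1-2z^{-1},\,p_2-2z^{-2},\dots)\,e_{s+2}. \tag{1}
$$
Here $q_0=1$ and $q_r=0$ for $r<0$. For $r\geq1$, the element $q_r$ is $p_r/r$ plus a polynomial in $p_1,\dots,p_{r-1}$. Hence $F$ is also the polynomial ring $\mathbb C[q_1,q_2,\dots]$.

Fix $i\in\{0,1\}$. The inclusion of $I_i$ in the kernel is standard. Indeed, (1) gives $x_1e_1=0$ and
$$
X(z)X(w)e_i=(zw)^i(z-w)^2q(z)q(w)\,e_{i+4},
$$
because the substitution in (1) sends $q(w)$ to $(1-w/z)^2q(w)$. The right side is a power series that vanishes at $w=z$, so $R_de_i=0$ for all $d$. Thus $I_ie_i=0$.

### Cancellation in the Fock space

For $r\in\mathbb Z$ let $Q_r=(q_{r+1},q_{r+2},\dots)\subset F$. This ideal is proper for $r\ge0$ and equals $F$ for $r<0$. We have
$$
q_rP\in Q_r\iff P\in Q_r. \tag{2}
$$
For $r\ge1$ this holds because $F/Q_r=\mathbb C[q_1,\dots,q_r]$ is a domain. For $r\le0$ it is trivial.

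Define a decreasing filtration of $V$ by
$$
V_m=\bigoplus_{s\in\mathbb Z}Q_{m+1-s}\,e_s .
$$

**Lemma 2.** *We have $x_mV\subset V_{m-1}$. Moreover, $x_mu\in V_m$ if and only if $u\in V_{m-2}$.*

*Proof.* Since $x_m$ maps $Fe_s$ to $Fe_{s+2}$, we may take $u=Pe_s$. Write the substituted polynomial in (1) as $P+P_1z^{-1}+P_2z^{-2}+\cdots$, and put $r=m-1-s$. Then
$$
x_mu=(q_rP+q_{r+1}P_1+q_{r+2}P_2+\cdots)\,e_{s+2}. \tag{3}
$$
This lies in $Q_{r-1}e_{s+2}\subset V_{m-1}$. It lies in $V_m$ exactly when $q_rP\in Q_r$. By (2) this means $P\in Q_r$, that is, $u\in V_{m-2}$. ∎

### The induction

Let $J_m\subset A$ be the ideal generated by $I_i$ and the variables $x_l$ of $A$ with $l>m$. Since $I_ie_i=0$, the first part of Lemma 2 gives
$$
J_me_i\subset V_m. \tag{4}
$$
Modulo the variables of index greater than $m$, we have $R_{2m}\equiv x_m^2$ for $m\ge1$ and $R_{2m-1}\equiv2x_{m-1}x_m$ for $m\ge2$. Hence
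$$
x_mJ_{m-2}\subset J_m\qquad(m\ge1). \tag{5}
$$

**Proposition 3.** *Let $m\ge i-1$ and $a\in A$. If $ae_i\in V_m$, then $a\in J_m$.*

*Proof.* For $m=i-1$ and $m=i$ we have $J_m=(x_1,x_2,\dots)$. The coefficient of $e_i$ in $ae_i$ is the constant term of $a$. It lies in the proper ideal $Q_{m+1-i}$, so it is zero.

Now let $m>i$. Since $V_m\subset V_{m-1}$, induction gives $a\in J_{m-1}$. So
$$
a=c+x_mb\qquad\text{with } c\in J_m,\ b\in A.
$$
By (4), $x_mbe_i\in V_m$. By Lemma 2, $be_i\in V_{m-2}$. By induction, $b\in J_{m-2}$. By (5), $a\in J_m$. ∎

If $ae_i=0$, then $a\in J_m$ for all large $m$. Choose $m$ at least as large as the weight of every monomial of $a$. The homogeneous ideals $J_m$ and $I_i$ agree in weights at most $m$, so $a\in I_i$. This proves Theorem 1. ∎

## 3. The other formulations

The remaining assertions of [CLM1, Theorems 2.1, 2.2 and 4.1] follow formally.

**Omitting $x_1$.** Let $A'=\mathbb C[x_2,x_3,\dots]$, and let $\rho:A\to A'$ set $x_1=0$. By Theorem 1, the kernel of $A'\to W(\Lambda_1)$ is $I_1\cap A'$. This equals $\rho(I_1)$ because $x_1\in I_1$. It is therefore generated by the elements $\rho(R_d)=\sum_{l=2}^{d-2}x_lx_{d-l}$, $d\ge4$.

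**Generalized Verma modules.** Let $N(\Lambda_i)$ be the generalized Verma module, with highest weight vector $v_i^N$. By the Poincaré–Birkhoff–Witt theorem, $a\mapsto av_i^N$ identifies $A$ with $W^N(\Lambda_i)=Av_i^N$. So the kernel of the natural map $\pi_i:W^N(\Lambda_i)\to W(\Lambda_i)$ is $I_iv_i^N$. The kernel of the restriction of $\pi_1$ to $A'v_1^N$ is $\rho(I_1)v_1^N$.

**Vertex algebra ideals.** Write $N=N(\Lambda_0)$, $W^N=W^N(\Lambda_0)$, $\mathbf 1=v_0^N$ and $y=x_1^2\mathbf 1$. Let $(y)_N$ and $(y)_{W^N}$ be the ideals generated by $y$ in these two vertex algebras. The kernel of $N\to L(\Lambda_0)$ is an ideal containing $y$, so
$$
(y)_{W^N}\subset (y)_N\cap W^N\subset\ker\pi_0=I_0\mathbf 1 .
$$
Conversely, $Y(y,z)\mathbf 1=X(z)^2\mathbf 1=\sum_dR_d\mathbf 1\,z^{d-2}$, and each $x_m$ is a mode of $x_1\mathbf 1\in W^N$. Hence $I_0\mathbf 1\subset(y)_{W^N}$, and all the displayed spaces are equal.

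**Remark.** The difference-two basis is a by-product. By (4), (5), Lemma 2 and Proposition 3, the sequence
$$
0\to A/J_{m-2}\xrightarrow{\ x_m\ }A/J_m\to A/J_{m-1}\to0
$$
is exact for $m>i$. By induction, $A/J_m$ has as a basis the monomials whose indices lie in $\{i+1,\dots,m\}$ and differ pairwise by at least two. Letting $m\to\infty$ gives the usual basis of $W(\Lambda_i)$.

## 4. All levels

Lemma 2 also yields the main theorem of [CLM2], first stated in [FS]. Fix $k\ge1$ and $0\le i\le k$. Define $R^{(k)}_d\in A$ and an ideal $I$ by
$$
\Bigl(\sum_{l\ge1}x_lz^l\Bigr)^{k+1}=\sum_dR^{(k)}_dz^d,\qquad
I=\bigl(x_1^{k-i+1},\ R_d^{(k)}\ (d\ge k+1)\bigr).
$$

**Theorem 4.** *The annihilator in $A$ of a highest weight vector of $L((k-i)\Lambda_0+i\Lambda_1)$ is $I$.*

*Proof.* An integrable highest weight module is irreducible [Ka, Corollary 10.4]. So we may take the highest weight vector to be
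$$
v=e_0^{\otimes(k-i)}\otimes e_1^{\otimes i}\in V^{\otimes k}.
$$
The series $\sum_{l\geq1} x_lz^l$ acts as a sum of $k$ commuting series, one for each tensor factor. The square of each kills $v$, so $R_d^{(k)}v=0$. Also $x_1e_0=e_2$ and $x_1e_1=x_1e_2=0$, so $x_1^{k-i+1}v=0$. Thus $Iv=0$.

For $m\ge1$ and $0\le j\le k+1$, put
$$
J_{m,j}=I+(x_m^j,x_{m+1},x_{m+2},\dots).
$$
Let $U_{m,j}\subset V^{\otimes k}$ be spanned by the pure tensors that have a factor in $V_m$ or at least $j$ factors in $V_{m-1}$. Lemma 2 gives $x_lV\subset V_m$ for $l>m$, as well as $x_mV\subset V_{m-1}$ and $x_m^2V\subset V_m$. Therefore
$$
J_{m,j}\,v\subset U_{m,j}. \tag{6}
$$
For $m\ge2$ and $0\le j\le k$, we claim that
$$
x_m^ju\in U_{m,j+1}\ \Longrightarrow\ u\in U_{m-1,k+1-j}, \tag{7}
$$
$$
x_m^jJ_{m-1,k+1-j}\subset J_{m,j+1}. \tag{8}
$$

*Proof of (7).* Both subspaces in (7) contain the kernel of $V^{\otimes k}\to(V/V_m)^{\otimes k}$, and $x_m$ preserves $V_m$. So we may work in this quotient. Choose a decomposition
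$$
V/V_m=T\oplus M\oplus Z,\qquad Z=V_{m-1}/V_m,\qquad M\oplus Z=V_{m-2}/V_m .
$$
By Lemma 2, $x_m$ kills $M\oplus Z$ and maps $T$ injectively into $Z$.

The tensor power is a direct sum indexed by words of length $k$ in the letters $T,M,Z$. The image of $U_{m,j+1}$ is the sum over the words with more than $j$ letters $Z$. The image of $U_{m-1,k+1-j}$ is the sum over all words *except* those with no $Z$ and at least $j$ letters $T$.

Let $w$ be one of these exceptional words, and obtain $w'$ from it by changing $j$ letters $T$ to $Z$. The operator $x_m^j$ changes exactly $j$ letters $T$ to $Z$. Hence the $w'$-component of $x_m^ju$ comes only from the $w$-component $u_w$ of $u$. It is $j!$ times the image of $u_w$ under a tensor product of injective maps. It vanishes by hypothesis, so $u_w=0$. This proves (7).

*Proof of (8).* Only the generator $x_{m-1}^{k+1-j}$ needs checking. Consider a monomial of degree $k+1$ whose indices are at most $m$, with at most $j$ of them equal to $m$. Its weight is at most $d=(k+1)(m-1)+j$, with equality only for $x_m^jx_{m-1}^{k+1-j}$. Hence
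$$
R_d^{(k)}\equiv\binom{k+1}{j}x_m^jx_{m-1}^{k+1-j}\pmod{(x_m^{j+1},x_{m+1},x_{m+2},\dots)},
$$
which proves (8).

*The induction.* We show that $av\in U_{m,j}$ implies $a\in J_{m,j}$, by induction on $m$ and then on $j$. The case $j=0$ is trivial, since $J_{m,0}=A$.

Let $m=1$. By (6) we may assume that $a=\sum_nc_nx_1^n$, summed over $n<j$ with $n\le k-i$. Use the basis of $V$ given by monomials in the $q_r$ times the $e_s$. Each $V_l$ is spanned by part of this basis, so $U_{1,j}$ is spanned by the basis tensors that satisfy its defining condition. The basis tensor
$$
e_2^{\otimes n}\otimes e_0^{\otimes(k-i-n)}\otimes e_1^{\otimes i}
$$
does not satisfy it, because $e_0,e_1\notin V_0$, $e_2\notin V_1$ and $n<j$. Its coefficient in $av$ is $n!\,c_n$. So every $c_n$ is zero.

Now let $m\ge2$, $0\le j\le k$ and $av\in U_{m,j+1}\subset U_{m,j}$. By induction $a\in J_{m,j}$, so $a=c+x_m^jb$ with $c\in J_{m,j+1}$. By (6) and (7), $bv\in U_{m-1,k+1-j}$. By induction $b\in J_{m-1,k+1-j}$, and by (8), $a\in J_{m,j+1}$.

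Finally, if $av=0$, then $a\in J_{m,1}=I+(x_m,x_{m+1},\dots)$ for all $m\geq 1$. Comparing weights as in Section 2 gives $a\in I$. ∎

## References

[CLM1] C. Calinescu, J. Lepowsky, A. Milas, *Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, I: level one case*, Internat. J. Math. 19 (2008); arXiv:0704.1759.

[CLM2] C. Calinescu, J. Lepowsky, A. Milas, *Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, II: higher level case*, J. Pure Appl. Algebra 212 (2008); arXiv:0710.1527.

[FF] B. Feigin, E. Frenkel, *Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities*, Adv. Soviet Math. 16 (1993).

[FK] I. Frenkel, V. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980), 23–66.

[FL] B. Feigin, S. Loktev, *On finitization of the Gordon identities*, arXiv:math/0006221.

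[FLM] I. Frenkel, J. Lepowsky, A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.

[FS] B. Feigin, A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079.

[G] G. Georgiev, *Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace*, J. Pure Appl. Algebra 112 (1996); arXiv:hep-th/9412054.

[J] N. Jing, *Vertex operators and Hall–Littlewood symmetric functions*, Adv. Math. 87 (1991), 226–248.

[Ka] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[Ke] T. Kenzhaev, *An alternative proof of $\widehat{\mathfrak{sl}}_2'$ standard module semi-infinite structure*, arXiv:2306.07947.

[MP] A. Milas, M. Penn, *Lattice vertex algebras and combinatorial bases: general case and $\mathcal W$-algebras*, New York J. Math. 18 (2012), 621–650.

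[R] M. Roitman, *Combinatorics of free vertex algebras*, J. Algebra 255 (2002); arXiv:math/0103173.

[S] G. Segal, *Unitary representations of some infinite dimensional groups*, Comm. Math. Phys. 80 (1981), 301–342.
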